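\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\jj}{\mathfrak{j}}
\newcommand{\mm}{\mathfrak{m}}
\renewcommand{\phi}{\varphi}
\renewcommand{\hat}{\widehat}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[An exact formula for the measure of sum-level sets]
{An exact formula for the Lebesgue measure of sum-level sets for continued fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

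\begin{abstract}
Kesseb\"ohmer and Stratmann showed that the Lebesgue measure of the $n$-th
sum-level set for continued fractions is asymptotic to $1/\log_2 n$, and later
work supplied logarithmic error terms. Our first result is that these measures
form a completely monotone sequence. The second is an exact integral formula,
valid for every $n\ge2$. The third gives every coefficient of the expansion in
powers of $1/\log n$, and an explicit main term whose error has exact order
$1/(n\log^2n)$. The proofs rest on the total positivity of a matrix representing
the transfer operator of the Farey map. We end with a uniform estimate for
shrinking targets and a local limit law for sums of partial quotients.
\end{abstract}

\maketitle

\section{Introduction and statements of results}

Every irrational number in the unit interval has a unique regular continued
fraction expansion
\[
[a_1,a_2,\ldots]:=\cfrac{1}{a_1+\cfrac{1}{a_2+\cdots}},\qquad a_i\in\N,
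\]
on which the Gauss map acts as the shift. We study the probability that a given
integer $n$ occurs among the partial sums of the digits. This is the Lebesgue
measure $\lambda(\CC_n)$ of the sum-level set
\[
\CC_n:=\{[a_1,a_2,\ldots]: a_1+\cdots+a_k=n\text{ for some }k\in\N\}.
\]
Fiala and Kleban \cite{FK} conjectured that the sequence
$(\lambda(\CC_n))=(1/2,1/3,3/10,39/140,\ldots)$ tends to zero. Kesseb\"ohmer and
Stratmann \cite{KS} proved that it decreases and that
$\lambda(\CC_n)\sim1/\log_2n$. Heersink \cite{He} sharpened this to
\begin{equation}\label{eq:He}
\lambda(\CC_n)=\frac1{\log_2n}\Bigl(1+O\Bigl(\frac1{\log n}\Bigr)\Bigr).
\end{equation}
For general systems with return time tails of order $1/n$, the operator renewal
theory of Melbourne and Terhesiu \cite{MT} gives second order asymptotics, again
with a logarithmic error. (For higher order results with heavier tails, see
\cite{Te}.) All the estimates for $\lambda(\CC_n)$ that we know of leave an error
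which is a fixed power of $1/\log n$.

Our first result extends the monotonicity found in \cite{KS} to differences of
every order.

\begin{thm}\label{thm1}
The sequence $(\lambda(\CC_n))_{n\ge1}$ is the moment sequence of a positive
measure on $[0,1]$, and
\[
\sum_{i=0}^k(-1)^i\binom ki\lambda(\CC_{n+i})>0,\quad\text{for all }n\ge1,\ k\ge0.
\]
\end{thm}

For the proof we show that the transfer operator of the Farey map has a strictly
totally positive matrix in a basis of Laguerre functions, and then count sign
changes. Combining this with an analytic continuation of the resolvent, we obtain
our main result. Here $\gamma$ is Euler's constant, and
\[
\Omega:=\{t\in\C:\Re t>-1,\ |\Im t|<1\}.
\]

\begin{thm}\label{thm2}
The functions $\alpha,\beta$ defined in \eqref{eq:ab} below are meromorphic on
$\Omega$, real on the real axis and holomorphic at $0$. They satisfy
\[
\alpha(0)=\log2,\qquad 0<\alpha'(0)<\log2,\qquad\beta(0)=\gamma,
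\]
and for every $n\ge2$ we have
\[
\lambda(\CC_n)=\int_0^\infty
\frac{\alpha(t)\,e^{-nt}}{t\,\bigl((\log t+\beta(t))^2+\pi^2\bigr)}\,dt.
\]
The integrand extends to a strictly positive real-analytic function on
$(0,\infty)$.
\end{thm}

Since $\alpha$ and $\beta$ are holomorphic at $0$, this formula determines the
asymptotics of $\lambda(\CC_n)$ to every order. The natural main term is a
rescaled Ramanujan integral,
\[
R(n):=\int_0^\infty\frac{e^{-nt}}{t\,\bigl((\log t+\gamma)^2+\pi^2\bigr)}\,dt.
\]

\begin{thm}\label{thm3}
With $\kappa:=\alpha'(0)\in(0,\log2)$ we have
\begin{equation}\label{eq:sharp}
\lambda(\CC_n)=R(n)\log2+\frac{\kappa}{n\log^2n}+O\Bigl(\frac1{n\log^3n}\Bigr).
\end{equation}
Moreover, define $c_k$ by $\sum_{k\ge0}c_ks^k/k!=e^{\gamma s}/\Gamma(1-s)$. Then,
for every $K\in\N$,
\begin{equation}\label{eq:logs}
\lambda(\CC_n)=\frac1{\log_2n}\Bigl(\sum_{k=0}^{K-1}\frac{c_k}{\log^kn}
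+O_K\Bigl(\frac1{\log^Kn}\Bigr)\Bigr).
\end{equation}
In particular,
\[
\lambda(\CC_n)=\frac1{\log_2n}\Bigl(1-\frac{\pi^2}{6\log^2n}
-\frac{2\zeta(3)}{\log^3n}+\frac{\pi^4}{60\log^4n}
+O\Bigl(\frac1{\log^5n}\Bigr)\Bigr).
\]
\end{thm}

Proposition \ref{prop:all} continues \eqref{eq:sharp} to an expansion with error
$O(n^{-K})$, for any $K$. In Section \ref{sec:dioph} we treat preimages of
general Borel sets under the Farey map, uniformly in the set. This yields a local
limit law for the amount by which the digit sums overshoot $n$.

Several ingredients come from earlier work. The Bessel kernel representation of
the Gauss operator is that of Mayer and Roepstorff \cite{MR}. Hilbert space
models for the Farey operator were developed by Isola \cite{Is}, Prellberg
\cite{Pr}, and Bonanno, Graffi and Isola \cite{BGI}, and our Laguerre basis
appears in \cite[Section 3]{BGI}. Continuation across the continuous spectrum
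for analytic intermittent maps goes back to Rugh \cite{Ru}. We also need the
absence of embedded eigenvalues, whose history is given in Remark \ref{rem:BGI}.
Finally, our results are modelled on the case of independent L\"uroth digits,
whose sum-level sets were studied in \cite{KMS}. There the generating function is
$-z/((1-z)\log(1-z))$, and the classical methods of \cite{Ka,FO} apply to it
directly.

\section{Sum-level sets, the Farey operator, and a totally positive matrix}

\subsection{$\CC_n$ in terms of the Farey map}
The Farey map $T$ equals $x/(1-x)$ on $[0,1/2]$ and $(1-x)/x$ on $(1/2,1]$. It
lowers the first digit by one if that digit exceeds $1$, and deletes it
otherwise. Hence $\CC_n=T^{-(n-1)}[1/2,1]$ up to a countable set
(\cite[Lemma 2.1]{KS}). The Perron--Frobenius operator of $T$ is
\[
\LL f(x)=\frac1{(1+x)^2}\Bigl(f\Bigl(\frac x{1+x}\Bigr)
+f\Bigl(\frac1{1+x}\Bigr)\Bigr).
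\]
It preserves integrals over $[0,1]$, and we use the same formula for all $x>0$.
With $p_n:=\LL^n1$, we have $\lambda(T^{-n}A)=\int_Ap_n\,d\lambda$ for each Borel
set $A\subset[0,1]$.

\subsection{$\CC_n$ in terms of a self-adjoint operator}
Let $\HH$ be the Hilbert space of the holomorphic functions
\[
\hat\phi(x):=\int_0^\infty e^{-xt}\phi(t)\,t\,dt\quad(\Re x>0),
\qquad\phi\in L^2((0,\infty),t\,dt),
\]
with $\|\hat\phi\|:=\|\phi\|$. Put $E_x(t):=e^{-xt}$ and $k_x:=\hat{E_x}$. For
$x,y>0$ and $f\in\HH$ we have $f(x)=\langle f,k_x\rangle$ and
$k_x(y)=(x+y)^{-2}$. In particular, the $k_x$ span a dense subspace. The map
$k_x\mapsto x^{-2}k_{1/x}$ preserves inner products, so it extends to a
self-adjoint unitary involution $J$, given by
\[
Jf(x)=x^{-2}f(1/x).
\]
Let $\Pi:=(I+J)/2$ and $\HH_+:=\Pi\HH$. For $\theta>0$ put
$S_\theta f(x):=f(x+\theta)$, and $S:=S_1$. Since $S_\theta$ multiplies $\phi$ by
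$e^{-\theta t}$, it is positive and injective. Consequently
\[
L:=(I+J)S|_{\HH_+}=2\Pi S\Pi|_{\HH_+}
\]
is a bounded, positive, injective, self-adjoint operator on $\HH_+$.
Substituting $f=Jf$ in the definition of $\LL$ shows that $\LL f=Lf$ for
$f\in\HH_+$.

For $x,y>0$ consider the spectral measures
\[
\sigma_{x,y}(B):=\langle\mathbf 1_B(L)\Pi k_x,\Pi k_y\rangle .
\]
They are real, have no mass at $0$, and have total variation at most
$\|k_x\|\|k_y\|=1/(4xy)$. Since $p_1=2k_1\in\HH_+$, we have
\begin{equation}\label{eq:pn}
p_n(x)=2\int r^{n-1}\,d\sigma_{1,x}(r),\quad\text{for }n\ge1.
\end{equation}
Also, $Jp_n=p_n$ gives $\int_{1/2}^1p_n\,d\lambda=\int_1^2p_n\,d\lambda$.
Therefore
\begin{equation}\label{eq:nu}
\lambda(\CC_n)=\int r^{n-2}\,d\nu(r)\quad\text{for }n\ge2,
\quad\text{where }\nu(B):=2\int_1^2\sigma_{1,x}(B)\,dx.
\end{equation}

\subsection{The operator $L$ in terms of a matrix}
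The normalised Laguerre functions $2(m+1)^{-1/2}e^{-t}\mathsf L^{(1)}_m(2t)$ form
an orthonormal basis of $L^2(t\,dt)$. Their transforms are
\[
e_m(x)=\frac{2\sqrt{m+1}}{(1+x)^2}\Bigl(\frac{x-1}{x+1}\Bigr)^m,\qquad m\ge0.
\]
Note that $e_0=2k_1$ and $Je_m=(-1)^me_m$, so that $e_0,e_2,e_4,\ldots$ is a
basis of $\HH_+$. A matrix is called \emph{strictly totally positive} if all its
minors are positive.

\begin{lem}\label{lem:TP}
For each $\theta>0$, the matrix $M_\theta(m,n):=\langle S_\theta e_n,e_m\rangle$
is strictly totally positive. Hence so is the matrix $(2M_1(2m,2n))$ of $L$.
\end{lem}

\begin{proof}
We have $\sum_{m,n}M_\theta(m,n)e_m(x)e_n(y)=(x+y+\theta)^{-2}$. With
$x=\frac{1+w}{1-w}$, $y=\frac{1+z}{1-z}$ and $q:=\frac\theta{2+\theta}$, this
reads
\begin{align*}
\sum_{m,n}\sqrt{(m+1)(n+1)}\,M_\theta(m,n)w^mz^n
&=\frac{(1-q)^2}{\bigl((1-qw)(1-qz)-(1-q)^2wz\bigr)^2}\\
&=\sum_{j\ge0}\frac{(j+1)(1-q)^{2j+2}(wz)^j}{(1-qw)^{j+2}(1-qz)^{j+2}}.
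\end{align*}
Comparing coefficients gives
\[
M_\theta(m,n)=\sqrt{(m+1)(n+1)}\;q^{m+n}
\sum_{j\ge0}\frac{(1-q)^{2j+2}}{(j+1)q^{2j}}\binom mj\binom nj .
\]
All minors of the Pascal matrix $\bigl(\binom mj\bigr)$ are non-negative (see
e.g.\ \cite{GV}). Those with columns $j=0,\ldots,k-1$ are positive multiples of
Vandermonde determinants, hence positive. The Cauchy--Binet formula completes the
proof.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

For a real sequence $c$, let $v(c)$ be the number of its sign changes after zero
entries are deleted. Let $v^+(c)$ be the largest number of sign changes that can
be obtained by assigning signs to the zero entries. We use two classical facts
about a finite strictly totally positive matrix $A$.

\begin{itemize}
\item[(I)] (Variation diminishing, \cite[Chapter 3]{Pi}.)
\emph{For each real vector $c\ne0$ we have $v^+(Ac)\le v(c)$.}
\item[(II)] (Gantmacher--Krein, \cite[Chapter 5]{Pi}.)
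\emph{If $A$ has size $N\times N$, then its eigenvalues satisfy
$r_1>\cdots>r_N>0$. If $f_1,\ldots,f_N$ are corresponding real eigenvectors,
then each non-zero real combination $f$ of $f_i,\ldots,f_j$ satisfies
$i-1\le v(f)\le j-1$.}
\end{itemize}

For $f=\sum c_me_m\in\HH$ with real coefficients we write $v(f):=v((c_m))$. The
following lemma is an analogue of the Budan--Fourier rule.

\begin{lem}\label{lem:BF}
If $f\ne0$ and $v(f)<\infty$, then $f$ has at most $v(f)-v(Sf)$ distinct zeros
in $(1,2]$.
\end{lem}

\begin{proof}
Split the indices into consecutive blocks $I_0,\ldots,I_{v(f)}$, on which the
coefficients of $f$ are alternately non-negative and non-positive, and not all
zero. For $\theta>0$ put $A(m,i):=\sum_{n\in I_i}|c_n|M_\theta(m,n)$. These sums
converge by the Cauchy--Schwarz inequality. By Lemma \ref{lem:TP} and the
multilinearity of determinants, $A$ is strictly totally positive. The coefficient
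sequence of $S_\theta f\neq0$ is $\pm A(1,-1,1,\ldots)^{\top}$. So (I) shows that
$v^+\le v(f)$ on each long initial section of this sequence. Hence
$v(S_\theta f)\le v(f)$, with strict inequality if the initial coefficient
$\langle S_\theta f,e_0\rangle=2f(1+\theta)$ vanishes.

Now let $1=x_0<x_1<\cdots<x_k\le2$, where $x_1,\ldots,x_k$ are zeros of $f$.
Apply $S_{x_i-x_{i-1}}$ successively for $i=1,\ldots,k$, followed by $S_{2-x_k}$
if $x_k<2$. This gives $v(Sf)\le v(f)-k$.
\end{proof}

The next proposition is the key to both Theorem \ref{thm1} and Theorem
\ref{thm2}.

\begin{prop}\label{prop:h}
We have $\|L\|\le1$. For each $x\in[1,2]$ there is a continuous function
$h_x:(0,1]\to(0,9/8]$ such that $h_x(r)$ is non-decreasing, $h_x(r)/r$ is
non-increasing, and
\[
\Pi k_x=h_x(L)k_1 .
\]
In particular, $d\sigma_{x,y}=h_xh_y\,d\sigma_{1,1}$ for $x,y\in[1,2]$.
\end{prop}

\begin{proof}
Let $P_N$ be the orthogonal projection onto the span $V_N$ of
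$e_0,e_2,\ldots,e_{2N-2}$, and put $L_N:=P_NLP_N$. Let $r_i$ and $f_i$ be the
eigenvalues and eigenvectors of $L_N|_{V_N}$, as in (II). For real $f\in V_N$,
the non-zero coefficients of $L_Nf$ form a subsequence of the coefficients of
$2Sf$. By Lemma \ref{lem:BF}, such an $f\ne0$ has at most $v(f)-v(L_Nf)$ zeros in
$(1,2]$.

Taking $f=f_i$ shows that $f_i$ has no zero in $(1,2]$. Since $k_1\in V_N$, we
also have
\[
r_if_i(1)=(Lf_i)(1)=2f_i(2).
\]
We may thus normalise $f_i(1)=1$. Then $f_i>0$ on $[1,2]$ and $f_i(2)=r_i/2$.

Next take $f=f_{i+1}-cf_i$ with $c\in\R$. By (II) we have $v(f)\le i$ and
$v(L_Nf)\ge i-1$, so $f$ has at most one zero in $(1,2]$. Hence $f_{i+1}/f_i$ is
injective on $(1,2]$, and therefore monotone on $[1,2]$. Its values at the
endpoints give
\begin{equation}\label{eq:ratio}
\frac{r_{i+1}}{r_i}\le\frac{f_{i+1}(x)}{f_i(x)}\le1,\quad\text{for }x\in[1,2].
\end{equation}

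The coefficients of $f_1$ are non-negative, and hence so are those of
$Lf_1-r_1f_1=(I-P_N)Lf_1$. As $e_{2m}\ge0$ on $(0,1)$, it follows that
$\LL f_1\ge r_1f_1$ there. Integration over $(0,1)$ yields $r_1\le1$. Since
$L_N\to L$ strongly, we obtain $\|L\|\le1$. Furthermore, $(1+x)^2f_1(x)$ is
non-decreasing on $[1,2]$, so that $4/9\le f_1\le9/8$ on this interval.

Fix $x\in[1,2]$. Let $h^N$ be the piecewise linear function on $[0,1]$ which
interpolates $(0,0)$ and the points $(r_i,f_i(x))$, and is constant on $[r_1,1]$.
By \eqref{eq:ratio}, $h^N(r)$ is non-decreasing and $h^N(r)/r$ is non-increasing.
In particular, $4r/9\le h^N(r)\le9/8$. Also,
\[
P_Nk_x=\sum_i\frac{f_i(x)}{\|f_i\|^2}\,f_i=h^N(L_N)k_1 .
\]
The functions $rh^N(r)$ are $9/4$-Lipschitz. Along a subsequence they therefore
converge uniformly to a function $rh_x(r)$, where $h_x$ has the stated bounds and
monotonicity properties. Applying $L_N$ to the last display and passing to the
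limit gives $L\Pi k_x=Lh_x(L)k_1$. The proposition follows since $L$ is
injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
By Proposition \ref{prop:h}, the measure $\nu$ in \eqref{eq:nu} is positive and
carried by $(0,1]$. To include $n=1$, we show that $\int r^{-1}d\nu<1/2$.

The operator $B:=\sqrt2\,\Pi S_{1/2}:\HH\to\HH_+$ satisfies $BB^*=L$. Hence
$\|B^*(L+\varepsilon)^{-1}B\|\le1$ for each $\varepsilon>0$. Let $u_1$ be the
transform of $e^{-t/2}(4-t)/3$, and let $u_2:=\int_{1/2}^{3/2}k_x\,dx$. Then
$\|u_1\|^2=2/3$ and $\|u_2\|^2=\log(4/3)<1/3$. Since $S_{1/2}u_1-k_1$ is a
multiple of $e_1$, we have $Bu_1=\sqrt2\,k_1$. Also,
$Bu_2=\sqrt2\int_1^2\Pi k_x\,dx$. Therefore
\[
\int\frac{d\nu(r)}r=\lim_{\varepsilon\searrow0}
\langle(L+\varepsilon)^{-1}Bu_1,Bu_2\rangle\le\frac{\sqrt2}3<\frac12 .
\]
So $\nu':=r^{-1}\nu+(\frac12-\int r^{-1}d\nu)\delta_0$ is a positive measure, and
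$\lambda(\CC_n)=\int r^{n-1}d\nu'$ for all $n\ge1$. The alternating sum in the
theorem equals $\int r^{n-1}(1-r)^kd\nu'$. It is positive, because
$\lambda(\CC_2)>\lambda(\CC_3)$ forces $\nu'((0,1))>0$.
\end{proof}

\section{Proof of Theorem \ref{thm2}}

We first show that the resolvent of $L$ is a M\"obius function of a logarithm,
with meromorphic coefficients. This determines the spectral measures outside a
discrete set. We then use Proposition \ref{prop:h} to show that this set carries
no mass.

\subsection{Separating the logarithm}
Put
\[
\jj_t(u):=\sum_{k\ge0}\frac{(-tu)^k}{k!\,(k+1)!}
=\frac2\pi\int_{-1}^1\sqrt{1-s^2}\,\cos(2s\sqrt{tu})\,ds .
\]
Then $|\jj_t(u)|\le\exp(2|\Im\sqrt{tu}|)$, and in particular $|\jj_t(u)|\le1$ for
$t,u\ge0$. Since $\Im\sqrt t$ is bounded on $2\Omega$, we have
$|\Im\sqrt{tu}|\ll\sqrt{|t|}+\sqrt{|u|}$ there, and hence
\begin{equation}\label{eq:jbound}
|\jj_t(u)|\ll e^{(\Re t+\Re u)/8},\quad\text{for }t,u\in2\Omega.
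\end{equation}
Termwise integration gives
\begin{equation}\label{eq:hankel}
\int_0^\infty e^{-xt}\jj_t(u)\,t\,dt=x^{-2}e^{-u/x},\quad\text{for }x>0,\ u\in\C.
\end{equation}
Consequently, if $\phi\in L^1(u\,du)\cap L^2(u\,du)$, then $J\hat\phi$ is the
transform of $t\mapsto\int_0^\infty\jj_t(u)\phi(u)u\,du$.

For $s\in\R$, let $\BB_s$ be the Banach space of holomorphic functions $F$ on
$\Omega$ with finite norm $\sup|F(t)|e^{-s\Re t}$, and put $\BB:=\BB_{1/4}$. The
function
\[
\omega_\tau(t):=\frac{t(t-\tau)}{1-e^{\tau-t}}
\]
is holomorphic on $\Omega\times\Omega$, with $\omega_\tau(\tau)=\tau$. For
$\tau\in\Omega$, $\ell\in\C$ and $F\in\BB_{-1/4}$ define
\[
\Lambda_{\tau,\ell}F:=\int_0^c\frac{\omega_\tau(t)F(t)-\tau F(\tau)}{t-\tau}\,dt
+\int_c^\infty\frac{F(t)\,t\,dt}{1-e^{\tau-t}}
+\bigl(\tau\log(c-\tau)+\ell\bigr)F(\tau),
\]
where $c>\max\{0,\Re\tau\}$ and $\log$ is the principal branch. This expression
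does not depend on $c$. Cauchy's formula, applied to the difference quotient,
shows that $\Lambda_{\tau,\ell}$ is a bounded functional which is holomorphic in
$(\tau,\ell)\in\Omega\times\C$. It also represents $\Lambda_{\tau,\ell}$ as
integration against a compactly supported measure on $\Omega$ plus a measure of
density $O(t)$ on $[c,\infty)$. This justifies the uses of Fubini's theorem
below. Directly from the definition,
\begin{equation}\label{eq:phys}
\Lambda_{\tau,\ell}F=\int_0^\infty\frac{F(t)\,t\,dt}{1-e^{\tau-t}}
\quad\text{if }
\begin{cases}
\tau\notin[0,\infty)\text{ and }\ell=-\tau\log(-\tau),\text{ or}\\
\tau=\ell=0,\text{ or}\\
F(\tau)=0.
\end{cases}
\end{equation}

For $\phi,\chi\in\BB$ put
\[
[\phi,\chi]_{\tau,\ell}:=e^\tau\Lambda_{\tau,\ell}(E_1\phi\chi),\qquad
K_{\tau,\ell}\phi(t):=[\phi,\jj_t]_{\tau,\ell}.
\]
By \eqref{eq:jbound}, $K_{\tau,\ell}\phi$ is holomorphic on $2\Omega$ and is
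$O(\|\phi\|e^{\Re t/8})$ there. Montel's theorem then shows that $K_{\tau,\ell}$
is a compact operator on $\BB$. It is holomorphic in $(\tau,\ell)$, and by
Fubini's theorem it is symmetric for the bilinear form
$[\cdot,\cdot]_{\tau,\ell}$. The dependence on $\ell$ has rank one:
\begin{equation}\label{eq:rank}
K_{\tau,\ell}\phi-K_{\tau,\ell'}\phi=(\ell-\ell')\phi(\tau)\,\jj_\tau .
\end{equation}

Let $g_0(t):=(1-e^{-t})/t$ and $\mm(\phi):=\int_0^\infty e^{-t}\phi(t)\,dt$.
Termwise integration gives $\mm(\jj_u)=g_0(u)$. Together with \eqref{eq:phys},
this yields
\begin{equation}\label{eq:fixed}
K_{0,0}\,g_0=g_0,\qquad\mm\circ K_{0,0}=\mm.
\end{equation}

\begin{lem}
Put $A_\tau:=I-K_{\tau,-1}$. Then $A_\tau^{-1}$ is meromorphic on $\Omega$ and
holomorphic at $0$.
\end{lem}

\begin{proof}
By the analytic Fredholm theorem \cite{St}, it suffices to show that $A_0$ is
injective. Suppose that $A_0\phi=\phi-K_{0,0}\phi+\phi(0)=0$. Applying $\mm$
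gives $\phi(0)=0$, and so $K_{0,0}\phi=\phi$. For $x\ge0$ let
\[
F(x):=\int_0^\infty e^{-xu}\frac{\phi(u)\,u}{e^u-1}\,du
=\sum_{a\ge1}\hat\phi(x+a).
\]
By \eqref{eq:hankel} we have $\hat\phi(x)=x^{-2}F(1/x)$ for $x\ge1$. Thus
$F|_{[0,1]}$ is a continuous fixed point of the Perron--Frobenius operator of the
Gauss map. Since the Gauss measure is ergodic, $F(x)=C/(1+x)$ for some constant
$C$. Hence $\phi=Cg_0$, and $C=\phi(0)=0$.
\end{proof}

Let $d(\tau):=(A_\tau^{-1}\jj_\tau)(\tau)$. Since $A_0g_0=1=\jj_0$, we have
$d(0)=1$. Let $Z$ be the set of those $\tau\in\Omega$ for which $A_\tau$ is not
invertible or $d(\tau)=0$. It has no accumulation point in $\Omega$, and
$0\notin Z$. Define
\[
g_\tau:=\frac{A_\tau^{-1}\jj_\tau}{d(\tau)},\qquad
\ell_\tau:=\frac1{d(\tau)}-1,\qquad
\psi_\tau(x):=\Lambda_{\tau,\ell_\tau}(E_xg_\tau)\quad(\Re x>1/2).
\]
This agrees with the earlier meaning of $g_0$, and $\psi_0(x)=1/x$. From
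\eqref{eq:rank} we get
\begin{equation}\label{eq:g}
g_\tau(\tau)=1,\qquad K_{\tau,\ell_\tau}g_\tau=g_\tau .
\end{equation}
The functions in Theorem \ref{thm2} are
\begin{equation}\label{eq:ab}
\alpha(\tau):=e^{2\tau}\psi_\tau(1)\int_1^2\psi_\tau(x)\,dx,\qquad
\beta(\tau):=\frac{\ell_\tau}\tau .
\end{equation}
All these objects are meromorphic in $\tau\in\Omega$ and holomorphic outside $Z$.
They are real for real arguments, because for real $\tau$ the operator $A_\tau$
commutes with $\phi(t)\mapsto\overline{\phi(\bar t)}$.

\subsection{The resolvent}

\begin{prop}\label{prop:res}
For $x,y\ge1$ there is a function $Q_{x,y}$, holomorphic on $\Omega\setminus Z$
and real on the real axis, such that
\[
2\int\frac{d\sigma_{x,y}(r)}{1-e^\tau r}
=Q_{x,y}(\tau)+\frac{\psi_\tau(x)\psi_\tau(y)}{\tau\,(\log(-\tau)+\beta(\tau))}
\]
as meromorphic functions on $\Omega\setminus[0,\infty)$.
\end{prop}

\begin{proof}
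Fix $\tau\in\Omega\setminus([0,\infty)\cup Z)$ and put $\ell:=-\tau\log(-\tau)$.
The left-hand side is $f(x)$, where $f:=(I-e^\tau L)^{-1}(k_y+Jk_y)$. Define
$\phi\in L^2(t\,dt)$ by $\hat\phi=(I-e^\tau S)f$. Then
$\hat\phi=k_y+Jk_y+e^\tau JSf$. With $G_y:=E_y+y^{-2}E_{1/y}$, this says that
\[
\phi(t)=G_y(t)+\int_0^\infty\jj_t(u)\,
\frac{e^{\tau-u}\phi(u)}{1-e^{\tau-u}}\,u\,du .
\]
By \eqref{eq:jbound} and the Cauchy--Schwarz inequality, the right-hand side
belongs to $\BB$. So \eqref{eq:phys} gives
\begin{equation}\label{eq:system}
(I-K_{\tau,\ell})\phi=G_y,\qquad f(x)=\Lambda_{\tau,\ell}(E_x\phi).
\end{equation}

Write $[\cdot,\cdot]$ for $[\cdot,\cdot]_{\tau,\ell_\tau}$. By \eqref{eq:g} we
have $[g_\tau,\jj_t]=g_\tau(t)$. Hence \eqref{eq:hankel} and the third case of
\eqref{eq:phys} show that
\[
[g_\tau,y^{-2}E_{1/y}]=\int_0^\infty e^{-yt}g_\tau(t)\,t\,dt
=\Lambda_{\tau,\ell_\tau}\bigl((1-e^\tau E_1)E_yg_\tau\bigr)
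=\psi_\tau(y)-[g_\tau,E_y].
\]
That is, $[g_\tau,G_y]=\psi_\tau(y)$. By \eqref{eq:rank}, the first equation in
\eqref{eq:system} can be written as
\[
(I-K_{\tau,\ell_\tau})\phi+(\ell_\tau-\ell)\phi(\tau)\jj_\tau=G_y.
\]
Pairing with $g_\tau$, and using symmetry and \eqref{eq:g}, we find
\[
(\ell_\tau-\ell)\,\phi(\tau)=\psi_\tau(y).
\]
The same equation can also be written as
$A_\tau\phi=G_y+(1+\ell)\phi(\tau)\jj_\tau$. Since
$(1+\ell)d(\tau)=1-(\ell_\tau-\ell)d(\tau)$, it follows that
\[
\phi=A_\tau^{-1}G_y-d(\tau)\psi_\tau(y)g_\tau+\phi(\tau)g_\tau .
\]
Now $f(x)=\Lambda_{\tau,\ell_\tau}(E_x\phi)-e^{-x\tau}\psi_\tau(y)$. Inserting
the formula for $\phi$ gives $f(x)=Q_{x,y}(\tau)+\phi(\tau)\psi_\tau(x)$, where
\[
Q_{x,y}(\tau):=\Lambda_{\tau,\ell_\tau}(E_xA_\tau^{-1}G_y)
-d(\tau)\psi_\tau(x)\psi_\tau(y)-e^{-x\tau}\psi_\tau(y).
\]
As $\ell_\tau-\ell=\tau(\log(-\tau)+\beta(\tau))$, the proposition follows.
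\end{proof}

Let $\tilde\sigma_{x,y}$ be the image of $2\sigma_{x,y}$ under
$r\mapsto t=-\log r$. The difference $(1-e^{\tau-t})^{-1}-(t-\tau)^{-1}$ is
holomorphic in $\tau\in\Omega$, locally bounded in $\tau$ uniformly in $t\ge0$,
and real for real $\tau$. We may therefore apply Stieltjes inversion to
Proposition \ref{prop:res}. As $\tau$ approaches $t>0$ from the upper half-plane,
$\log(-\tau)\to\log t-i\pi$. So for $x,y\ge1$ the measure $\tilde\sigma_{x,y}$ is
absolutely continuous on $(0,\infty)\setminus Z$, with density
\begin{equation}\label{eq:rho}
\rho_{x,y}(t):=\frac{\psi_t(x)\psi_t(y)}{D(t)},\qquad
D(t):=t\bigl((\log t+\beta(t))^2+\pi^2\bigr).
\end{equation}
Multiplying the formula of the proposition by $\tau$ and letting $\tau\nearrow0$
shows that $\tilde\sigma_{x,y}(\{0\})=0$.

For $x\in[1,2]$, Proposition \ref{prop:h} gives
$\rho_{x,x}-2h\rho_{1,x}+h^2\rho_{1,1}=0$ almost everywhere, where
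$h=h_x(e^{-t})$. By continuity,
\begin{equation}\label{eq:psih}
\psi_t(x)=h_x(e^{-t})\,\psi_t(1),
\quad\text{for }x\in[1,2],\ t\in(0,\infty)\setminus Z.
\end{equation}

\subsection{The exceptional set carries no mass}

\begin{prop}\label{prop:ac}
The operator $L$ has no eigenvalues, and $d\tilde\sigma_{x,y}=\rho_{x,y}\,dt$ on
$[0,\infty)$ for all $x,y\ge1$. The function $\alpha/D$ extends to a strictly
positive real-analytic function on $(0,\infty)$.
\end{prop}

\begin{proof}
Fix $t_0>0$. Let $m\ge0$ be the order of the pole at $t_0$ of the
$\BB\times\C$-valued function $(g_\tau,\ell_\tau)$, where $m=0$ if there is no
pole. Put
\[
(G,C):=\lim_{\tau\to t_0}(\tau-t_0)^m(g_\tau,\ell_\tau).
\]
If $m=0$, then $G(t_0)=1$ by \eqref{eq:g}. So $(G,C)\ne(0,0)$ in all cases. Since
$\psi_\tau(x)=\Lambda_{\tau,0}(E_xg_\tau)+\ell_\tau e^{-x\tau}$, we have
\[
\Psi(x):=\lim_{\tau\to t_0}(\tau-t_0)^m\psi_\tau(x)
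=\Lambda_{t_0,0}(E_xG)+Ce^{-xt_0}.
\]
This function is holomorphic for $\Re x>1/2$. We claim that, for
$\phi\in L^2(t\,dt)$,
\begin{equation}\label{eq:claim}
\Psi=\hat\phi\text{ on }[1,\infty)\ \Longrightarrow\
G=(1-e^{t_0}E_1)\phi\text{ a.e.},\quad G(t_0)=0,\quad C=0.
\end{equation}
Indeed, the third case of \eqref{eq:phys} gives
$\Psi(x)-e^{t_0}\Psi(x+1)=\int_0^\infty e^{-xt}G(t)\,t\,dt$. The first assertion
thus follows from the uniqueness of Laplace transforms. Since $\phi$ is square
integrable near $t_0$, it forces $G(t_0)=0$. Then \eqref{eq:phys} shows that
$\Lambda_{t_0,0}(E_xG)=\hat\phi(x)$, and so $C=0$.

Taking $\phi=0$ in \eqref{eq:claim} shows that $\Psi(x)\ne0$ for some $x\ge1$.
Suppose that $m>0$ and $C=0$. Then $\beta(t)=O(|t-t_0|^{1-m})$, and hence
$\rho_{x,x}(t)\gg(t-t_0)^{-2}$ near $t_0$. This is impossible, since
$\tilde\sigma_{x,x}$ is a finite measure. We are left with two cases:
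\[
m=0\text{ and }G(t_0)=1,\qquad\text{or}\qquad m>0\text{ and }C\ne0.
\]
In both cases \eqref{eq:claim} shows that $\Psi$ agrees on $[1,\infty)$ with no
element of $\HH$. In both cases, too, $(t-t_0)^{2m}D(t)$ is analytic and positive
at $t_0$.

Since $h_x$ is continuous, \eqref{eq:psih} gives
\[
\Psi(x)=h_x(e^{-t_0})\Psi(1),\quad\text{for }x\in[1,2].
\]
By the identity theorem $\Psi(1)\ne0$, and so $\Psi(1)\int_1^2\Psi(x)\,dx>0$.
Hence $\alpha/D$ is analytic and positive at $t_0$.

Now let $f\in\HH_+$ satisfy $Lf=e^{-t_0}f$. By Proposition \ref{prop:h},
\[
f(x)=\langle f,h_x(L)k_1\rangle=h_x(e^{-t_0})f(1),\quad\text{for }x\in[1,2].
\]
Therefore $\Psi(1)f=f(1)\Psi$ on $[1,2]$, and hence on $[1,\infty)$. As $\Psi$
agrees with no element of $\HH$, we must have $f(1)=0$, and so $f=0$.

Thus $L$ has no eigenvalue in $(0,1)$, and the countable set $Z\cap(0,\infty)$
is null for every $\tilde\sigma_{x,y}$. Finally, $L$ is injective, and $1$ is not
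an eigenvalue because $\sigma_{x,x}(\{1\})=0$ for all $x\ge1$.
\end{proof}

\begin{rem}\label{rem:BGI}
For closely related spaces, the absence of eigenvalues in $(0,1)$ was conjectured
in \cite{Is} and is stated in \cite[Theorem 1.1]{BGI}. We have given an
independent proof for the following reason. The argument in the arXiv version of
\cite{BGI} treats the Hankel transform as a bounded operator on
$L^2(te^{-t}dt)$. But this transform sends $E_x$, of norm $1/(1+2x)$, to
$x^{-2}E_{1/x}$, of norm $1/(x(x+2))$, and the ratio is unbounded as
$x\searrow0$.
\end{rem}

\subsection{The values at the origin}

\begin{proof}[Proof of Theorem \ref{thm2}]
By \eqref{eq:nu}, Proposition \ref{prop:ac} and Fubini's theorem, we have for
$n\ge2$
\[
\lambda(\CC_n)=\int_0^\infty e^{-(n-2)t}\int_1^2\rho_{1,x}(t)\,dx\,dt
=\int_0^\infty\frac{\alpha(t)e^{-nt}}{D(t)}\,dt.
\]
Since $\psi_0(x)=1/x$, we have $\alpha(0)=\log2$. It remains to treat $\beta(0)$
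and $\alpha'(0)$.

By \eqref{eq:rank} and \eqref{eq:g} we have
$(I-K_{\tau,0})g_\tau=\ell_\tau\jj_\tau$. We apply $\mm$, noting that
$g_\tau-g_0=O(\tau)$ and, by \eqref{eq:fixed},
$\mm\circ(I-K_{\tau,0})=O(\tau)$. This gives
\[
\ell_\tau g_0(\tau)=\mm\bigl((I-K_{\tau,0})g_0\bigr)+O(\tau^2).
\]
Let $\tau<0$, $z:=e^\tau$ and $\ell:=-\tau\log(-\tau)$. Using \eqref{eq:rank},
\eqref{eq:phys}, the identity $\mm(\jj_u)=g_0(u)$ and Frullani's integral, we
obtain
\begin{align*}
\mm\bigl((I-K_{\tau,0})g_0\bigr)
&=\ell g_0(\tau)^2+(1-z)\int_0^\infty\frac{e^{-u}g_0(u)}{1-ze^{-u}}\,du\\
&=\ell g_0(\tau)^2+(1-z)\sum_{n\ge1}z^{n-1}\log\Bigl(1+\frac1n\Bigr).
\end{align*}
Since $\sum_{n\ge1}(1/n-\log(1+1/n))=\gamma$, the last series equals
$-\log(-\tau)-\gamma+o(1)$ as $\tau\nearrow0$. (The same constant arises in
\cite[Lemma 4]{He}.) The logarithms cancel, leaving
$\ell_\tau=\gamma\tau+o(\tau)$. Hence $\beta(0)=\gamma$.

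Evaluating the second equation of \eqref{eq:g} at $0$ gives
$g_\tau(0)=e^\tau\psi_\tau(1)$. Since $g_0'(0)=-1/2$, the first equation gives
$1=g_\tau(0)-\tau/2+O(\tau^2)$. Thus
\[
e^{2\tau}\psi_\tau(1)^2=1+\tau+O(\tau^2).
\]
By analyticity there is a continuous function $\vartheta$ such that, uniformly
for $x\in[1,2]$,
\[
\frac{\psi_t(x)}{\psi_t(1)}=\frac{1-\vartheta(x)t+O(t^2)}x .
\]
Consequently $\alpha'(0)=\int_1^2(1-\vartheta(x))\,dx/x$. By \eqref{eq:psih}, the
two monotonicity properties of $h_x$ give $0\le\vartheta\le1$. Clearly
$\vartheta(1)=0$. Also, $Lk_1=2\Pi k_2$ implies
$\rho_{1,2}(t)=e^{-t}\rho_{1,1}(t)/2$, and so $\vartheta(2)=1$. It follows that
$0<\alpha'(0)<\log2$.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

Fix $\delta\in(0,1/8)$ so small that the disc $|\tau|\le2\delta$ does not meet
$Z$, and that $|\beta-\gamma|\le1$ on it. For fixed integers $j,k\ge0$ we have
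\begin{equation}\label{eq:lap}
\int_0^\delta\frac{t^je^{-nt}}{|\log t|^k}\,dt
=\frac{j!}{n^{j+1}\log^kn}\Bigl(1+O\Bigl(\frac1{\log n}\Bigr)\Bigr).
\end{equation}
Indeed, the range $t>n^{-1/2}$ contributes $O(e^{-\sqrt n})$. In the remaining
range we substitute $t=u/n$ and use
$|\log t|^{-k}=(\log n)^{-k}(1+O(|\log u|/\log n))$.

\begin{proof}[Proof of Theorem \ref{thm3}]
The integrals for $\lambda(\CC_n)$ and $R(n)$ converge absolutely at $n=2$. So in
both of them the range $t>\delta$ contributes $O(e^{-\delta n})$. For
$0<t\le\delta$ we have $\alpha(t)=\log2+\kappa t+O(t^2)$ and
$\beta(t)=\gamma+O(t)$. Hence
\[
\frac{\alpha(t)}{D(t)}-\frac{\log2}{t((\log t+\gamma)^2+\pi^2)}
=\frac\kappa{\log^2t}+O\Bigl(\frac1{|\log t|^3}\Bigr),
\]
and \eqref{eq:sharp} follows from \eqref{eq:lap}.

For \eqref{eq:logs}, put $y:=e^{-\gamma}n$ and substitute $u=e^\gamma t$ in
$R(n)$. Using
\[
\frac{1+u}{\log^2u+\pi^2}=\frac1\pi\int_0^1u^s\sin(\pi s)\,ds
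\quad\text{and}\quad
\frac{\Gamma(s)\sin(\pi s)}\pi=\frac1{\Gamma(1-s)},
\]
we obtain
\[
R(n)=\int_0^\infty\frac{(1+u)e^{-yu}}{u(\log^2u+\pi^2)}\,du+O\Bigl(\frac1n\Bigr)
=\int_0^1\frac{e^{\gamma s}}{\Gamma(1-s)}\,e^{-s\log n}\,ds+O\Bigl(\frac1n\Bigr).
\]
Taylor's formula at $s=0$ now gives
\[
R(n)=\sum_{k=0}^{K-1}\frac{c_k}{\log^{k+1}n}+O_K\Bigl(\frac1{\log^{K+1}n}\Bigr),
\]
which proves \eqref{eq:logs}. Finally,
$e^{\gamma s}/\Gamma(1-s)=\exp(-\sum_{k\ge2}\zeta(k)s^k/k)$. This yields $c_0=1$,
$c_1=0$, $c_2=-\pi^2/6$, $c_3=-2\zeta(3)$ and $c_4=\pi^4/60$.
\end{proof}

The same argument reaches every power of $1/n$. For $0\le k\le j$, let
$\alpha_{j,k}$ be the coefficient of $t^j$ in the Taylor series of
$\alpha(t)(\gamma-\beta(t))^k$, and put
\[
R_{j,k}(n):=\frac1\pi\int_0^\infty t^{j-1}e^{-nt}\,
\Im\frac1{(\log t+\gamma-i\pi)^{k+1}}\,dt .
\]
Note that $R_{0,0}=R$ and $R_{j,k}(n)=O(n^{-j})$.

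\begin{prop}\label{prop:all}
For every $K\in\N$,
\[
\lambda(\CC_n)=\sum_{j=0}^{K-1}\sum_{k=0}^j\alpha_{j,k}R_{j,k}(n)+O_K(n^{-K}).
\]
Moreover, for each fixed $k\ge1$,
\[
\sum_{i=0}^k(-1)^i\binom ki\lambda(\CC_{n+i})\sim\frac{(k-1)!\,\log2}{n^k\log^2n}.
\]
\end{prop}

\begin{proof}
For $0<t\le\delta$ we have
\[
\frac{\alpha(t)}{D(t)}=\frac1{\pi t}\Im\frac{\alpha(t)}{\log t+\beta(t)-i\pi}
=\frac1{\pi t}\Im\sum_{k\ge0}
\frac{\alpha(t)(\gamma-\beta(t))^k}{(\log t+\gamma-i\pi)^{k+1}}.
\]
Keep the terms with $k<K$, and replace their numerators by Taylor polynomials of
degree $K-1$. The error is $O(t^{K-1})$, which contributes $O(n^{-K})$. The
ranges $t>\delta$ are again exponentially small. This proves the first assertion.
The sum in the second assertion equals
$\int_0^\infty(1-e^{-t})^ke^{-nt}\alpha(t)D(t)^{-1}dt$, to which \eqref{eq:lap}
applies.
\end{proof}

\section{Some Diophantine applications}\label{sec:dioph}

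Heersink \cite{He} proved the analogue of \eqref{eq:He} for the preimages of any
fixed compact interval in $(0,1]$. The spectral density \eqref{eq:rho} gives an
error smaller by a factor $1/n$, and it allows the target to be a Borel set which
moves towards the indifferent fixed point $0$.

\begin{prop}\label{prop:unif}
For $n\ge2$ and every Borel set $A\subset(0,1]$ bounded away from $0$, we have
\[
\lambda(T^{-n}A)=R(n)\int_A\frac{dx}x
+O\Bigl(\frac1{n\log^2n}\int_A\frac{\log(2/x)}{x^2}\,dx\Bigr),
\]
with an absolute implied constant.
\end{prop}

\begin{proof}
We first show that
\begin{equation}\label{eq:psiunif}
\psi_t(y)=1/y+O(t\log(2y)),\quad\text{uniformly for }0\le t\le\delta,\ y\ge1.
\end{equation}
For $|\tau|\le2\delta$ let $W_\tau(u):=(\omega_\tau(u)g_\tau(u)-\tau)/(u-\tau)$.
This function is holomorphic in both variables, and $W_0=1$. It is
$O((1+u)e^{u/4})$ for $u\ge0$, where for $u\le1/2$ we use the maximum principle.
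The Schwarz lemma gives $W_t(u)=1+O(t(1+u)e^{u/4})$.

For $\tau<0$, the standard formula for the exponential integral reads
\[
\int_0^\infty\frac{e^{-yu}}{u-\tau}\,du
=-e^{-y\tau}\Bigl(\gamma+\log(-y\tau)+\int_0^{y\tau}\frac{e^s-1}s\,ds\Bigr).
\]
Combining it with \eqref{eq:phys}, we obtain
\[
\psi_\tau(y)=\int_0^\infty e^{-yu}W_\tau(u)\,du
+\tau e^{-y\tau}\Bigl(\beta(\tau)-\gamma-\log y
-\int_0^{y\tau}\frac{e^s-1}s\,ds\Bigr).
\]
By analytic continuation this also holds for $\tau=t\in[0,\delta]$. The last
integral then lies between $0$ and $e^{yt}$, and \eqref{eq:psiunif} follows.

Now let $x\in(0,1]$ and $y:=1/x$. By $Jp_n=p_n$, \eqref{eq:pn} and Proposition
\ref{prop:ac},
\[
xp_n(x)=yp_n(y)=\int_0^\infty e^{-(n-1)t}\,y\rho_{1,y}(t)\,dt .
\]
Since $\int y|\rho_{1,y}|\,dt\le1/2$, the range $t>\delta$ contributes
$O(e^{-\delta n})$. For $t\le\delta$, \eqref{eq:psiunif} gives
\[
e^ty\rho_{1,y}(t)=\frac{1+O(ty\log(2y))}{t((\log t+\gamma)^2+\pi^2)}.
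\]
By \eqref{eq:lap} we therefore have $xp_n(x)=R(n)+O(y\log(2y)/(n\log^2n))$. It
remains to divide by $x$ and integrate over $A$.
\end{proof}

For $x=[a_1,a_2,\ldots]$, let $k$ be the least index with $a_1+\cdots+a_k>n$, and
define the overshoot $Y_n(x):=a_1+\cdots+a_k-n$. Waiting times of this kind were
studied by Kesseb\"ohmer and Slassi \cite{KSl}. Since $\{Y_n=1\}=\CC_{n+1}$, the
following local limit law contains the sum-level sets as its first case.

\begin{cor}
Uniformly for $n\ge2$ and $m\in\N$,
\[
\lambda(\{Y_n=m\})=R(n)\log\Bigl(1+\frac1m\Bigr)
+O\Bigl(\frac{\log(2m)}{n\log^2n}\Bigr).
\]
In particular, $\lambda(\{Y_n=m\})\sim\log(1+1/m)/\log n$ whenever $m=o(n)$.
\end{cor}

\begin{proof}
The number $Y_n(x)$ is the first digit of $T^nx$. So the first assertion is
Proposition \ref{prop:unif} for $A=(1/(m+1),1/m]$. The ratio of the error to the
main term is $O(m\log(2m)/(n\log n))$, which gives the second.
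\end{proof}

\end{document}
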